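\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{First Passage on Directed Networks from Short Node Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study random walks on arbitrary directed and weighted networks and
derive an exact expression for every moment of the first passage time
between two nodes in terms of data attached to these two nodes. It follows
that each node can be given a short label, a many-component counterpart of
the random walk centrality, such that two labels determine the mean first
passage time (MFPT), or any fixed higher moment, to relative accuracy
$\epsilon$. On $N$ nodes with MFPTs at most ${\cal T}$, a label has
$\epsilon^{-1}\log{\cal T}$ bits times a power of $\log N$. A lower bound
shows that this dependence on $\epsilon$ and ${\cal T}$ is optimal. Labels
of polylogarithmic size also determine the whole first passage distribution
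to any fixed accuracy.
\end{abstract}
\maketitle

Search, transport and spreading on networks are often modeled by random
walks, and their speed is measured by first passage times~\cite{MPL}. A
network of $N$ nodes has $N(N-1)$ mean first passage times~(MFPTs)
$\langle T_{ij}\rangle$, and each depends on the entire network. Noh and
Rieger~\cite{NR} expressed them exactly for undirected networks and found
that one number per node, the random walk centrality $C_i$, fixes their
asymmetry,
\begin{equation}\label{NR}
\langle T_{ij}\rangle-\langle T_{ji}\rangle=C_j^{-1}-C_i^{-1}.
\end{equation}
An equivalent identity for cyclic tours is due to Coppersmith, Tetali and
Winkler~\cite{CTW}. Equation~(\ref{NR}) does not give
$\langle T_{ij}\rangle$ itself. It also fails on directed networks, which
Ref.~\cite{NR} left open. On a one-way ring of three nodes the three
successive differences all equal $-1$, whereas Eq.~(\ref{NR}) would make
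them sum to zero.

The symmetric combination $\langle T_{ij}\rangle+\langle T_{ji}\rangle$,
the commute time, has since been reduced to node data as well. Spielman and
Srivastava~\cite{SS} obtained it to relative accuracy $\epsilon$ from
$O(\epsilon^{-2}\log N)$ numbers per node, and Cohen {\em et
al.}~\cite{Cohen16} extended this to directed networks. For undirected
networks a total storage of order $N/\epsilon$ is
sufficient~\cite{JS} and necessary~\cite{Ding}, up to logarithms, and
faster constructions exist for expanders~\cite{LS,DKS,PSYZ}. Less is known
about one-way times. On undirected networks they can be estimated pair by
pair by sampling~\cite{Haris}, or from node data with an additive error of
$\epsilon$ times the largest MFPT~\cite{Velingker}. Combining commute times
with Eq.~(\ref{NR}) leaves an error of $\epsilon$ times the round trip.
Such errors can far exceed the time in question: a leaf reaches its neighbor
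in one step, while the round trip takes twice the number of links. None of
these works recovers all one-way times to relative accuracy from node data,
or does so for higher moments or distributions.

In this paper we do so for every strongly connected network, with no
assumption of reversibility, homogeneity or fast mixing. We derive an exact
formula, Eq.~(\ref{exact}), for any moment of the first passage time. It
involves a relay node and the scalar product of two vectors of small
$\ell_1$ norm, one held by the source and one by the target. We then show
that a few relays per node serve all pairs. This turns the formula into
short labels, whose length is optimal up to a power of $\log N$.

We consider nodes $i=1,\ldots,N$ with link weights $A_{ij}\geq0$, not
necessarily symmetric. Self-links are allowed, and every node can be reached
from every other. A walker hops from $i$ to $j$ with probability
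$W_{ij}=A_{ij}/K_i$, where $K_i=\sum_jA_{ij}$. The random variable $T_{ij}$
is the first time at which a walker started at $i$ is at $j$, so that
$T_{ii}=0$. Its distribution function is
$\Phi_{ij}(t)=\Pr(T_{ij}\leq t)$. Let ${\cal T}\geq N$ be an upper bound on
all MFPTs, let $0<\epsilon\leq1/4$, and fix an integer $p\geq1$. Constants
in $O(\cdot)$ may depend on $p$ only. A {\em label}~\cite{Peleg} is a string
of bits attached to a node. Labels are read by a fixed rule that knows $N$,
${\cal T}$, $\epsilon$ and $p$, and nothing else about the network. We prove
three statements.

(A) Every network has labels of
\begin{equation}\label{upper}
O\big(\epsilon^{-1}\log{\cal T}\,\log^{p+7}N\big)
\end{equation}
bits such that, for all $i\neq j$, the labels of $i$ and $j$ determine
$\langle T_{ij}^p\rangle$ within a factor $1\pm\epsilon$.

(B) If $N\geq4p$ and ${\cal T}\geq N^8$, any scheme of this accuracy needs
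labels of
\begin{equation}\label{lower}
\Omega\big(\min\{N,\ \epsilon^{-1}\log{\cal T}\}\big)
\end{equation}
bits on some network, even if the rule may read all labels.

(C) Every network has labels of
$O(\epsilon^{-4}\log({\cal T}/\epsilon)\log^5(N/\epsilon))$ bits such that,
for all $i\neq j$ and $t\geq1$, the labels of $i$ and $j$ determine a number
$\hat\Phi$ with
\begin{equation}\label{levy}
\Phi_{ij}\big((1-\epsilon)t\big)-\epsilon\leq\hat\Phi\leq
\Phi_{ij}\big((1+\epsilon)t\big)+\epsilon .
\end{equation}

Our starting point is a property of killed walks. Let ${\bf Q}$ be the
transition matrix of any walk on $n\geq2$ states that is eventually killed
with probability one. Let $h_{ij}$ be the probability that it ever visits
$j$ when started at $i$, with $h_{jj}=1$. We claim that there are
nonnegative vectors $\alpha_i$ and $\beta_j$, indexed by the states, with
\begin{equation}\label{factor}
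\begin{gathered}
h_{ij}=\alpha_i\cdot\beta_j,\\
\|\alpha_i\|_1=O(\log^2n),\qquad\|\beta_j\|_1=O(\log n).
\end{gathered}
\end{equation}
The constants do not depend on ${\bf Q}$. The proof uses a rescaling as in
Ref.~\cite{Cohen16} and the elimination of diagonally dominant blocks
developed for Laplacian solvers~\cite{elim}.

With ${\bf G}=({\bf I}-{\bf Q})^{-1}$ one has $h_{ij}=G_{ij}/G_{jj}$. Put
$\nu_j=\sum_iG_{ij}$ and $M_{ij}=\nu_i(\delta_{ij}-Q_{ij})$. Then
\begin{equation}\label{Minv}
({\bf M}^{-1})_{ij}=\frac{h_{ij}}{w_j},\qquad
w_j\equiv\sum_ih_{ij}\in[1,n].
\end{equation}
The matrix ${\bf M}$ has nonpositive off-diagonal entries and nonnegative
row sums, and its column sums equal one. Call a matrix {\em dominant} if it
has the first two properties and positive column sums. Its principal
submatrices are then dominant, and its inverse is nonnegative by the Neumann
series.

Split the states into a set $F$ and the remainder $R$. Define the
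nonnegative matrices ${\bf X}=-{\bf M}_{FF}^{-1}{\bf M}_{FR}$ and
${\bf Y}=-{\bf M}_{RF}{\bf M}_{FF}^{-1}$, and the Schur complement
${\bf S}={\bf M}_{RR}+{\bf M}_{RF}{\bf X}
={\bf M}_{RR}+{\bf Y}{\bf M}_{FR}$. Block inversion gives
\begin{equation}\label{block}
{\bf M}^{-1}=
\begin{pmatrix}{\bf M}_{FF}^{-1}&0\\0&0\end{pmatrix}
+\begin{pmatrix}{\bf X}\\{\bf I}\end{pmatrix}{\bf S}^{-1}
\begin{pmatrix}{\bf Y}&{\bf I}\end{pmatrix}.
\end{equation}
Multiplying ${\bf M}_{FF}{\bf 1}+{\bf M}_{FR}{\bf 1}\geq0$ by
${\bf M}_{FF}^{-1}$ shows that the row sums of ${\bf X}$ are at most one.
In the same way the column sums of ${\bf Y}$ are at most one. The two forms
of ${\bf S}$ then show that its row and column sums are at least the
corresponding sums of ${\bf M}$. Hence ${\bf S}$ is dominant, and the step
can be repeated on it. At every stage ${\bf S}^{-1}$ is a principal
submatrix of ${\bf M}^{-1}$. Since
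$1=({\bf S}^{-1}{\bf S})_{kk}\leq({\bf S}^{-1})_{kk}S_{kk}$, we have
$S_{kk}\geq w_k$ throughout.

We assign state $k$ to the class $c(k)=\lfloor\log_2w_k\rfloor$ and
eliminate the classes in increasing order. Let ${\bf S}$ be the current
matrix and $c$ the lowest class still present. Mark each remaining state of
this class independently with probability $1/4$. Let $F$ consist of the
marked states $k$ for which the sum of $|S_{kl}|$ over marked $l\neq k$ is at
most $S_{kk}/2$. This sum has mean at most $S_{kk}/4$, so a marked state
qualifies with probability at least $1/2$. Some outcome therefore puts at
least one eighth of the remaining class into $F$, and we eliminate that set.
Each class disappears in $O(\log n)$ steps, and there are $O(\log^2n)$ steps
in all. Moreover ${\bf S}_{FF}{\bf 1}\geq2^{c-1}{\bf 1}$, so the row sums of
${\bf S}_{FF}^{-1}$ are at most $2^{1-c}$.

Iterating Eq.~(\ref{block}) gives
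${\bf M}^{-1}=\sum_s{\bf X}_s{\bf B}_s{\bf Y}_s$. Here ${\bf B}_s$ is the
inverse of the block eliminated at step $s$, whose class we call $c_s$. The
matrices ${\bf X}_s$ and ${\bf Y}_s$ are nonnegative, with row sums and
column sums at most one, respectively. Column $j$ of ${\bf Y}_s$ vanishes if
$j$ is eliminated after step $s$, and in particular if $c(j)>c_s$. Let
$\alpha_i$ be the concatenation over $s$ of row $i$ of
$2^{c_s}{\bf X}_s{\bf B}_s$, and $\beta_j$ that of column $j$ of
$w_j2^{-c_s}{\bf Y}_s$. By Eq.~(\ref{Minv}),
$\alpha_i\cdot\beta_j=h_{ij}$. Each step adds at most $2$ to
$\|\alpha_i\|_1$, while
\[
\|\beta_j\|_1\leq O(\log n)\sum_{c\geq c(j)}2^{c(j)+1-c}=O(\log n).
\]
This proves Eq.~(\ref{factor}).

To keep track of time we let the walker carry a counter. Suppose the states
of a killed walk are pairs $(k,l)$ of a node and a layer
$l=0,\ldots,L-1$, and that the layer never decreases. Let
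$l_1<l_2<\cdots$ be the distinct layers in which node $j$ is visited. Take
any function $g_j$ from layers to $[0,1]$, and set $g_j(l_u)=0$ when $l_u$
does not exist. Then $g_j(l_1)=\sum_u[g_j(l_u)-g_j(l_{u+1})]$. Applying the
Markov property at the first visit to each state $(j,l)$, we find for a
start at $(i,0)$
\begin{equation}\label{layers}
\begin{gathered}
\langle g_j(l_1)\rangle=\sum_lh_{(i,0),(j,l)}\,\gamma_j(l)
=\alpha_{(i,0)}\cdot y_j,\\
y_j\equiv\sum_l\gamma_j(l)\,\beta_{(j,l)}.
\end{gathered}
\end{equation}
Here $\gamma_j(l)$ is $g_j(l)$ minus the mean of $g_j$ at the next layer in
which a walker started at $(j,l)$ visits $j$. It does not depend on $i$, and
$|\gamma_j(l)|\leq1$. Thus $\|y_j\|_1=O(L\log n)$.

We now return to the original walk and introduce a relay node
$v\neq i,j$. Consider the time needed to go from $i$ to $v$ and afterwards
to $j$. It is the sum of independent copies of $T_{iv}$ and $T_{vj}$. It
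equals $T_{ij}$ if $v$ is reached before $j$. Otherwise it exceeds $T_{ij}$
by an independent round trip $U_j$ from $j$ to $v$ and back. Taking $p$th
powers gives
\begin{equation}\label{relay}
\begin{split}
\langle T_{ij}^p\rangle={}&\sum_{a=0}^p\binom pa
\langle T_{iv}^a\rangle\langle T_{vj}^{p-a}\rangle\\
&-\sum_{a=0}^{p-1}\binom pa
\langle T_{ij}^a;\,T_{ij}<T_{iv}\rangle\langle U_j^{p-a}\rangle ,
\end{split}
\end{equation}
where $\langle Z;E\rangle$ is the mean of $Z$ times the indicator of the
event $E$. For $p=1$ on an undirected network, this identity contains
Eq.~(\ref{NR})~\cite{note1}.

The second line of Eq.~(\ref{relay}) couples $i$ and $j$, and
$\langle U_j^{p-a}\rangle$ may be huge because the way back from $j$ may be
slow. We absorb this factor into the dynamics by a Doob transform. Write
\begin{equation}\label{dist}
d(i,j)=\langle T_{ij}^p\rangle^{1/p},
\end{equation}
fix a time $\theta>0$, and define for $0\leq l\leq p$
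\[
f(k,l)=\sum_{a=0}^{p-l}\frac{\langle(T_{kv}/\theta)^a\rangle}{a!}.
\]
In particular $f(v,l)=1$. On the states $(k,l)$ with $k\neq v$ we set
\begin{equation}\label{doob}
Q_{(k,l),(k',l+b)}=\frac{W_{kk'}}{\theta^b\,b!}\,
\frac{f(k',l+b)}{f(k,l)},\quad0\leq b\leq p-l.
\end{equation}
After a first hop to $k'$ one has $T_{kv}=1+T_{k'v}$. The binomial theorem
then shows that the right side of Eq.~(\ref{doob}), summed over $b$ and over
all $k'$ including $v$, equals one. So ${\bf Q}$ is substochastic. It is
block triangular, and its diagonal blocks are similar to ${\bf W}$ with node
$v$ removed, whose spectral radius is below one. Hence this walk is
eventually killed.

Along a given path of $u$ hops, the factors $\theta^{-b}/b!$ summed over all
ways of rising from layer $0$ to layer $a$ give $(u/\theta)^a/a!$, and the
factors $f$ telescope. A walker started at $(i,0)$ therefore has
\[
\Pr(l_1=a)=\frac{f(j,a)}{f(i,0)}\,
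\frac{\langle(T_{ij}/\theta)^a;\,T_{ij}<T_{iv}\rangle}{a!}.
\]
We choose $g_j(p)=0$ and, for $a<p$,
\[
g_j(a)=\frac{\langle(U_j/\theta)^{p-a}\rangle}{(p-a)!\,f(j,a)}.
\]
The sum in the second line of Eq.~(\ref{relay}) then equals
$p!\,\theta^pf(i,0)\langle g_j(l_1)\rangle$.

Suppose that $d(i,v)\leq\theta$ and $d(v,j)\leq\theta$. All moments of
$T_{iv}/\theta$ and $T_{vj}/\theta$ up to order $p$ are then at most one.
The first fact gives $f(i,0)\leq e$. The second gives, for $q=p-a$,
\[
\frac{\langle(U_j/\theta)^q\rangle}{q!}
=\sum_{b=0}^q\frac{\langle(T_{jv}/\theta)^b\rangle}{b!}
\frac{\langle(T_{vj}/\theta)^{q-b}\rangle}{(q-b)!}\leq f(j,a),
\]
so that $0\leq g_j\leq1$. Equation~(\ref{layers}) applies with $L=p+1$, and
with $x_i=p!\,f(i,0)\,\alpha_{(i,0)}$ we obtain
\begin{equation}\label{exact}
\begin{gathered}
\langle T_{ij}^p\rangle=\sum_{a=0}^p\binom pa
\langle T_{iv}^a\rangle\langle T_{vj}^{p-a}\rangle
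-\theta^p\,x_i\cdot y_j,\\
\|x_i\|_1=O(\log^2N),\qquad\|y_j\|_1=O(\log N).
\end{gathered}
\end{equation}
For given $v$ and $\theta$, the vector $x_i$ does not depend on $j$, and
$y_j$ does not depend on $i$. With $x_v=y_v=0$ the formula also holds when
$i$ or $j$ is the relay itself.

Equation~(\ref{exact}) is useful when $\theta$ is not much larger than
$d(i,j)$. We therefore need short lists of relays such that every pair finds
a good relay on both of its lists, as in the two-hop labels used for
shortest paths~\cite{CHKZ}. By the Markov property and Minkowski's
inequality, $d(i,k)\leq d(i,j)+d(j,k)$. First passage times obey a second
inequality, which directed distances in general do not:
\begin{equation}\label{star}
\min\{d(j,k),\,d(k,j)\}\leq d(i,j)+d(i,k).
\end{equation}
To see it, let $\rho$ be the probability that a walker from $i$ meets $j$
before $k$. Counting only the time after the first of the two visits gives
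$d(i,k)^p\geq\rho\,d(j,k)^p$ and $d(i,j)^p\geq(1-\rho)\,d(k,j)^p$. Adding
these and taking the $p$th root yields Eq.~(\ref{star}).

Fix a scale $t>0$, and put $r=5t\ln(4N)$ and $\theta=2r+t$. We shall give
each node $i$ an out-list of $O(\log^3N)$ relays $v$ with
$d(i,v)\leq\theta$, and each node $j$ an in-list of $O(\log N)$ relays with
$d(v,j)\leq\theta$, so that
\begin{equation}\label{cover}
d(i,j)\leq t\ \Longrightarrow\ \mbox{the two lists share a relay.}
\end{equation}

We first divide the network into cells, using the exponential shifts of
Miller {\em et al.}~\cite{MPX}. Give each node $z$ an independent
exponential variable $\xi_z$ of mean $5t$, and call $\xi_z-d(z,k)$ the
score of $z$ at $k$. Let $\varphi(k)$ be the highest score at $k$ and $z(k)$
a node attaining it. A cell is a set of nodes with the same $z(k)$. The
probability that some $\xi_z$ exceeds $r$ is at most $1/4$. Next let
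$\kappa=\lceil3\ln(4N)\rceil$. For $N>\kappa$, condition on the
$(\kappa+1)$th highest score at $k$ and on which nodes lie above it. By lack
of memory, their excesses over it are independent and stochastically at
least exponential with mean $5t$. So the probability that more than $\kappa$
scores lie within $5t$ of $\varphi(k)$ is at most
$(1-e^{-1})^\kappa\leq1/(4N)$. We can thus fix an outcome in which all
$\xi_z\leq r$ and, at every $k$, at most $\kappa$ scores lie within $5t$ of
the highest. Then $0\leq\varphi(k)\leq r$ and $d(z(k),k)\leq r$.

The targets $j$ with $d(i,j)\leq t$ occupy only $O(\log^2N)$ cells. Indeed,
sort them into at most $r/t+1$ groups according to
$\lfloor\varphi(j)/t\rfloor$. By Eq.~(\ref{star}), each pair in a group can
be joined by one arrow $j\to j'$ with $d(j,j')\leq2t$, which makes the group
a tournament. In a tournament, a node $k$ of largest in-degree is reached
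from every other node along at most two arrows~\cite{Landau}. Hence
$d(j,k)\leq4t$ for all $j$ in the group, and
\[
\xi_{z(j)}-d(z(j),k)\geq\varphi(j)-4t>\varphi(k)-5t .
\]
So $z(j)$ takes at most $\kappa$ values in each group.

Within each cell we now build a search tree. Equation~(\ref{star}), with the
common node $z(k)$ as source, makes the cell a tournament whose arrows
$j\to k$ satisfy $d(j,k)\leq2r$. Any $u$ nodes of a tournament include one
of out-degree at least $(u-1)/2$. In a tournament on $n$ nodes, therefore,
fewer than $n/2$ have out-degree below $(n-2)/4$, and the same holds for
in-degrees. Some node $v$ thus has both degrees at least $(n-2)/4$, and
hence both below $3n/4$. We make $v$ the root and repeat the construction in
the two branches $J^+=\{j:v\to j\}$ and $J^-=\{j:j\to v\}$. The tree has
depth $O(\log N)$.

The in-list of $j$ consists of $j$ and those of its ancestors $v$ with
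$v\to j$. For the out-list of $i$ we descend the tree of each of the
$O(\log^2N)$ cells that contain a target with $d(i,j)\leq t$. At a tree node
$v$ with $d(i,v)\leq\theta$ we record $v$ and enter $J^-$. At any other tree
node we enter $J^+$. The lists have the required sizes and distances.

To verify Eq.~(\ref{cover}), let $d(i,j)\leq t$ and suppose that $j$ lies in
the current subtree, with root $v$. If $j=v$, then $v$ is on both lists. If
$j\in J^-$, then $d(i,v)\leq t+2r=\theta$, and the descent follows $j$. If
$j\in J^+$, then either $v$ is recorded and is on both lists, or the descent
again follows $j$. A common relay is therefore found.

It remains to store the vectors. Small $\ell_1$ norms allow sparse
approximations, as was exploited for expanders in Refs.~\cite{LS,DKS}. If
$\|x\|_1\leq\Lambda_x$ and $\|y\|_1\leq\Lambda_y$, round the entries of $x$
toward zero to multiples of $\eta/(2\Lambda_y)$, and those of $y$ to
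multiples of $\eta/(2\Lambda_x)$. The results $\hat x,\hat y$ satisfy
\begin{equation}\label{round}
|x\cdot y-\hat x\cdot\hat y|\leq
\|x-\hat x\|_\infty\Lambda_y+\Lambda_x\|y-\hat y\|_\infty\leq\eta .
\end{equation}
Each is described by a list of at most $2\Lambda_x\Lambda_y/\eta$ signed
state names, with repetitions. For the vectors of Eq.~(\ref{exact}) this
takes $O(\eta^{-1}\log^4N)$ bits.

We use the scales $t=1,2,4,\ldots$ up to $2p{\cal T}$, which suffice because
$1\leq d(i,j)\leq p{\cal T}$ for $i\neq j$~\cite{note2}. At each scale the
label of a node contains its two lists. With each relay $v$ on the out-list
of $i$ it stores $\hat x_i$ and the moments
$\langle(T_{iv}/\theta)^a\rangle$, $a\leq p$. With each relay on the in-list
of $j$ it stores $\hat y_j$ and the moments
$\langle(T_{vj}/\theta)^a\rangle$. These moments lie in $[0,1]$ and are
rounded down to accuracy $2^{-p-1}\eta$.

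Given two labels, the rule takes the smallest scale at which the out-list of
$i$ meets the in-list of $j$, and evaluates Eq.~(\ref{exact}) with a common
relay. The error is at most $2\eta\theta^p$. By Eq.~(\ref{cover}) this scale
obeys $t<2d(i,j)$, so $\theta\leq[2+20\ln(4N)]\,d(i,j)$. The choice
$\eta=\frac\epsilon2[2+20\ln(4N)]^{-p}$ makes the error at most
$\epsilon\langle T_{ij}^p\rangle$. There are $O(\log{\cal T})$ scales,
$O(\log^3N)$ relays per scale and $O(\epsilon^{-1}\log^{p+4}N)$ bits per
relay. This proves (A).

The factor $\epsilon^{-1}\log{\cal T}$ cannot be reduced, as the following
networks show. We may assume $\epsilon\geq1/N$, since a more accurate scheme
also has accuracy $1/N$, and there the bound~(\ref{lower}) is already of
order $N$. Let
\[
m=\Big\lfloor\min\Big\{\frac N2-1,\ \frac{\ln{\cal T}}{32\epsilon}\Big\}
\Big\rfloor\geq1,\qquad\tau=pN^2e^{16\epsilon m}.
\]
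Take a one-way line $1\to2\to\cdots\to m\to o$ and $N-m-1\geq N/2$ further
nodes, called sources. At $o$ the walker stays with probability $1-1/\tau$,
and otherwise moves to a uniformly chosen source. For arbitrary bits
$\sigma_{sk}\in\{0,1\}$, define the decreasing sequences
\[
q_s(0)=1,\qquad q_s(k)=e^{-8\epsilon(2k-\sigma_{sk})}\quad(1\leq k\leq m).
\]
From source $s$ the walker jumps to $k$ with probability
$q_s(k-1)-q_s(k)$, and to $o$ with probability $q_s(m)$.

Every node leads to $o$ within $N$ steps. A round from $o$ through a source
back to $o$ has mean duration at most $2\tau$. It visits any prescribed node
with probability at least $1/N$, because
$1-q_s(k)\geq1-e^{-8\epsilon}\geq\epsilon$. By Wald's identity all MFPTs are
at most $3N\tau\leq3pN^3\sqrt{\cal T}\leq{\cal T}$, as required.

Within $N$ steps a walker from $s$ either reaches $k$ or, with probability
$q=q_s(k)$, arrives at $o$ having missed it. Minkowski's inequality gives
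\[
q^{1/p}d(o,k)\leq d(s,k)\leq N+q^{1/p}d(o,k).
\]
Since $d(o,k)\geq\tau$ and $q^{1/p}\geq e^{-16\epsilon m}$, the term $N$ is
at most $\epsilon/p$ times the other. Therefore
\begin{equation}\label{ratio}
q_s(k)\leq\langle T_{sk}^p\rangle/\langle T_{ok}^p\rangle
\leq e^\epsilon q_s(k).
\end{equation}
Estimates of relative accuracy $\epsilon$ give this ratio within a factor
$(1+\epsilon)/(1-\epsilon)\leq e^{3\epsilon}$. They confine $\ln q_s(k)$ to
an interval of length $7\epsilon$, while its two possible values differ by
$8\epsilon$. The labels thus determine all the bits $\sigma_{sk}$, of which
there are at least $mN/2$. There are fewer than $2^{(\ell+1)N}$ assignments
of labels of length at most $\ell$, so $\ell\geq m/2-1$. This proves (B).

The whole distribution follows from Eq.~(\ref{layers}) with a different
counter. Fix $t$ and let $L=\lceil6\epsilon^{-2}\ln(1/\epsilon)\rceil$. The
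walker hops according to ${\bf W}$. At each hop its layer increases by an
independent Poisson variable of mean $L/t$, and it is killed when the layer
exceeds $L-1$. With $g_j\equiv1$, Eq.~(\ref{layers}) is the probability of
visiting $j$ before being killed. A Poisson variable of mean $\lambda$ is
below $L$ with probability $\Pr(\Gamma>\lambda)$, where $\Gamma$ is a sum of
$L$ independent unit exponentials. Hence, with $\Gamma$ independent of the
walk,
\begin{equation}\label{clock}
\Pr\big(T_{ij}<t\,\Gamma/L\big)=\alpha_{(i,0)}\cdot y_j .
\end{equation}
By the Chernoff bound, each of the events $\Gamma/L\geq1+\epsilon$ and
$\Gamma/L\leq1-\epsilon$ has probability at most
$e^{-L\epsilon^2/6}\leq\epsilon$. So the quantity~(\ref{clock}) satisfies
Eq.~(\ref{levy}).

Rounding as in Eq.~(\ref{round}) with $\eta=\epsilon$ costs
$O(L\epsilon^{-1}\log^4(NL))=O(\epsilon^{-3}\log^5(N/\epsilon))$ bits. We
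store the rounded vectors for the powers of $1+\epsilon$ between $1$ and
$2{\cal T}/\epsilon$, which number
$O(\epsilon^{-1}\log({\cal T}/\epsilon))$. For $t\leq{\cal T}/\epsilon$ the
rule uses the first stored time not below $t$. For larger $t$ it returns
$1$, which is accurate by Markov's inequality. The answer obeys
Eq.~(\ref{levy}) with $3\epsilon$ in place of $\epsilon$, and rescaling
$\epsilon$ proves (C).

On every unweighted undirected network, scale-free or not, one may take
${\cal T}=N^3$~\cite{AF}. There $O(\epsilon^{-1}\log^9N)$ bits per node give
each MFPT to relative accuracy, however different the two directions are. On
directed networks, where no scalar centrality can order all pairs, two
labels tell which direction is faster whenever the ratio of the two MFPTs
exceeds $(1+\epsilon)/(1-\epsilon)$. Adding the two estimates gives directed
commute times with storage linear in $1/\epsilon$, compared with quadratic
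in Ref.~\cite{Cohen16}. Our comparisons concern storage only. The labels are
built from dense matrix inverses, and we do not claim to match the running
times of Refs.~\cite{SS,Cohen16,LS,DKS,PSYZ}.

In summary, we have shown that first passage on any strongly connected
network is governed by a small amount of data at each node. The exact
formula~(\ref{exact}), together with the relay lists, gives the MFPT and
every fixed higher moment to relative accuracy from two labels. Their length
is optimal up to a power of $\log N$ when ${\cal T}\geq N^8$ and
$\epsilon^{-1}\log{\cal T}\leq N$. The factorization~(\ref{factor}) also
yields the full distribution in the sense of Eq.~(\ref{levy}). We have not
optimized the powers of $\log N$, nor the power of $\epsilon$ in (C). The
networks used for the lower bound are directed, and undirected networks with
a wide range of weights may admit shorter labels. Whether small tail
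probabilities can be recovered to relative accuracy from short labels also
remains open.

\begin{thebibliography}{99}
\bibitem{note1} For $p=1$ the subtracted term is the mean number of visits
to $j$ before $v$, starting from $i$, divided by the stationary probability
of $j$~\cite{AF}. On an undirected network it is symmetric in $i$ and $j$.
Hence $\langle T_{ij}\rangle-\langle T_{ji}\rangle=\psi_j-\psi_i$ with
$\psi_k=\langle T_{vk}\rangle-\langle T_{kv}\rangle$, which is $C_k^{-1}$ up
to an additive constant.
\bibitem{note2} For an integer $T\geq0$ one has
$T^p\leq p\sum_{u=0}^{T-1}(T-u)^{p-1}$. The Markov property at time $u$
gives $\langle T_{ij}^p\rangle\leq
p\,{\cal T}\max_k\langle T_{kj}^{p-1}\rangle$, and by induction
$\langle T_{ij}^p\rangle\leq p!\,{\cal T}^p$.
\end{thebibliography}

\end{document}
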